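\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The pointwise Nakajima problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth convex body of constant width in $\RR^3$ whose symmetrized curvature function nowhere exceeds that of the ball of the same width is a ball. This fact contains Nakajima's theorem on bodies of constant width and constant brightness. We show that it fails in every dimension greater than three. The counterexamples are real analytic and arbitrarily close to the ball, and the inequality is strict at every point, for all area measures of order at least two. They come from odd solutions of a Hessian inequality on the sphere, which we construct along minimal hypersurfaces of Lawson and Cartan. Nakajima's original problem in higher dimensions is not decided here.
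\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions of geometric tomography is whether a convex body in $\RR^{n+1}$ of constant width and constant brightness has to be a ball. Here the brightness in a direction $v$ is the $n$-dimensional volume of the projection onto $v^\perp$. For $n=2$, Nakajima \cite{Nak} gave an affirmative answer for smooth bodies in 1926. Chakerian \cite{Cha} extended it to width and brightness relative to a smooth gauge body, and Howard \cite{How} removed the smoothness assumption on the body. For $n\ge3$, Howard--Hug \cite{HH1,HH2} and Hug \cite{Hug} obtained affirmative answers in many cases where hyperplanes are replaced by subspaces of smaller dimension. For hyperplanes the question is open, even for smooth bodies near the ball. We refer to \cite[Chapter 3]{Gar} and \cite{Sch} for background.

\subsection{Motivation and set up}
Let $K\subset\RR^{n+1}$ be a convex body of class $C^2_+$ with support function $h$, and let $g$ be the round metric on $\Sp^n$. The principal radii of $K$ are the eigenvalues of $W=\nabla^2h+hg$. The density of the $k$-th area measure of $K$ is
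\[
s_k(K,\cdot)=\binom nk^{-1}\sigma_k(W),
\]
where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. We call
\[
\bar s_k(K,u)=\tfrac12\big(s_k(K,u)+s_k(K,-u)\big)
\]
the symmetrized density. It is identically $1$ for the unit ball.

The body $K$ has constant brightness exactly when $\bar s_n(K,\cdot)$ is constant. If $K$ also has constant width $2$, this constant is at most $1$, and it equals $1$ only for a ball (see Section \ref{sec:width}). For $n=2$ the constancy plays no further role: Nakajima's argument produces a single direction with $\bar s_2\ge1$. Martinez-Maure \cite{MM} proved the following sharper statement, as the constant width case of a conjecture of Alexandrov.

\medskip
\noindent{\bf Theorem A.} {\it Let $K\subset\RR^3$ be a body of class $C^2_+$ and of constant width $2$. If $\bar s_2(K,\cdot)\le1$ on $\Sp^2$, then $K$ is a ball.}
\medskip

The natural way to extend Nakajima's theorem is therefore to extend Theorem A. We formulate this as follows.

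\medskip
\noindent{\bf Pointwise Nakajima problem:} {\it Let $K\subset\RR^{n+1}$ be a smooth body of constant width $2$ with $\bar s_n(K,\cdot)\le1$ on $\Sp^n$. Is $K$ a ball?}
\medskip

An affirmative answer would solve Nakajima's problem for smooth bodies. Near the ball, the question is governed by the Hessian inequality
\begin{equation}\label{eq:main}
\sigma_2(\nabla^2p+pg)<0\quad\text{on }\Sp^n,\qquad p(-u)=-p(u).
\end{equation}
This inequality lies between two conditions that have been studied before. The weaker one asks only that $\nabla^2p+pg$ be indefinite. Such functions do not exist on $\Sp^2$, but they do exist on higher dimensional spheres; see Han--Nadirashvili--Yuan \cite{HNY} for an even example on $\Sp^3$ and Nadirashvili--Tkachev--Vl\u adu\c t \cite{NTV} for the use of Cartan's cubic in related constructions. The stronger one asks that the determinant of $\nabla^2p+pg$ be nonpositive on every $2$-plane. Ge--Lai--Zhu \cite{GLZ} recently proved that for $n\ge3$ this forces the tensor to vanish. To our knowledge, it was not known for any $n\ge3$ whether \eqref{eq:main} has a solution.

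\subsection{Main result}
We answer the pointwise problem in all remaining dimensions.

\begin{thm}\label{thm:main}
Let $n\ge3$. Then \eqref{eq:main} is solved by the restriction of an odd polynomial $p$ to $\Sp^n$. For all sufficiently small $t\ne0$, the function $1+tp$ is the support function of a real analytic, strictly convex body $K\subset\RR^{n+1}$ of constant width $2$ which satisfies
\begin{equation}\label{eq:strict}
\bar s_k(K,u)<1\qquad\text{for all }u\in\Sp^n\text{ and all }2\le k\le n .
\end{equation}
\end{thm}

In terms of projections, this reads as follows. We write $\omega_n$ for the volume of the unit ball of $\RR^n$.

\begin{cor}\label{cor:bright}
Let $n\ge2$. There exist smooth bodies $K,L\subset\RR^{n+1}$ of positive curvature, with $K$ of constant width $2$, such that
\begin{equation}\label{eq:bright}
V_n(K|v^\perp)+V_n(L|v^\perp)=\omega_n\qquad\text{for all }v\in\Sp^n
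\end{equation}
if and only if $n\ge3$.
\end{cor}

A counterexample to Nakajima's original problem would be a pair as in \eqref{eq:bright} in which $L$ is a ball. Our construction does not give this, so that problem remains open. What Theorem \ref{thm:main} shows is that, in every dimension $n+1\ge4$, no argument that uses only the inequality $\bar s_n<1$ can solve it. In particular, it cannot be solved by finding a direction with $\bar s_n\geq1$ on an arbitrary body of constant width.

Let us describe the construction. A function with $\Delta p+np=0$ satisfies $\sigma_2(\nabla^2p+pg)\le0$, but on the whole sphere such a function is linear. We therefore solve this equation only on one side of a hypersurface $M$ whose two sides are exchanged by the antipodal map. The odd extension of the solution jumps across $M$. When $M$ is minimal and its curvature is not too large on average, the jump can be smoothed in a thin layer while keeping $\sigma_2$ negative. Lawson's surface $\xi_{2,2}$ and Cartan's minimal hypersurface give the cases $n=3$ and $n=4$. For $n\ge5$ we add dummy variables to the example with $n=3$. This creates a singular set, which we remove by slowly raising the degree of homogeneity.

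\medskip
\noindent{\bf Organization of the article.} Section \ref{sec2} contains algebraic identities, facts about bodies of constant width, and the two minimal hypersurfaces. In Section \ref{sec3} we construct homogeneous solutions of every degree between $1$ and $5/2$. Section \ref{sec4} treats higher dimensions, and Section \ref{sec5} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:bright}.

\section{Preliminaries}\label{sec2}

\subsection{The second elementary symmetric function}
For a symmetric matrix $A$ we have $2\sigma_2(A)=(\tr A)^2-|A|^2$. Put $T(A)=(\tr A)I-A$. For a unit vector $\nu$, the number $T(A)(\nu,\nu)$ is the trace of $A$ on $\nu^\perp$. For symmetric $A,B$, a vector $\omega$ and $t\in\RR$, direct expansion gives
\begin{align}
\sigma_2(A+B)&=\sigma_2(A)+\langle T(A),B\rangle+\sigma_2(B),\label{eq:sum}\\
\sigma_2(A+t\,\omega\otimes\omega)&=\sigma_2(A)+t\,T(A)(\omega,\omega).\label{eq:rankone}
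\end{align}

We write $D$ for Euclidean derivatives and $\nabla$ for derivatives on the sphere. Let $w$ be a function on an open subset of $\Sp^n$, and let $P=r^\alpha w$ be its homogeneous extension of degree $\alpha$. At points of $\Sp^n$, for tangent vectors $X,Y$,
\begin{equation}\label{eq:hess}
\begin{gathered}
D^2P(\partial_r,\partial_r)=\alpha(\alpha-1)w,\qquad D^2P(\partial_r,X)=(\alpha-1)\nabla_Xw,\\
D^2P(X,Y)=(\nabla^2w+\alpha wg)(X,Y).
\end{gathered}
\end{equation}
In particular, $\sigma_2(D^2P)=\sigma_2(\nabla^2w+wg)$ when $\alpha=1$.

\subsection{Bodies of constant width}\label{sec:width}
A body $K$ has constant width $2$ exactly when $h=1+p$ with $p$ odd. Put $A=\nabla^2p+pg$. If both tangent spaces at $\pm u$ are identified with $u^\perp$, then $A(-u)=-A(u)$. Hence
\begin{equation}\label{eq:even}
\binom nk\bar s_k(K,\cdot)=\sum_{0\le j\le k,\ j\text{ even}}\binom{n-j}{k-j}\sigma_j(A).
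\end{equation}
By Cauchy's projection formula,
\begin{equation}\label{eq:cauchy}
V_n(K|v^\perp)=\frac12\int_{\Sp^n}|\langle u,v\rangle|\,\bar s_n(K,u)\,du ,
\end{equation}
and this integral transform is injective on even functions \cite{Gar}. So constant brightness means that $\bar s_n$ is constant. Among bodies of given mean width, only balls have the largest surface area \cite{Sch}. Thus a body of constant width $2$ and constant brightness is either a ball or satisfies $\bar s_n<1$ everywhere.

\subsection{Two minimal hypersurfaces}

\begin{defn}\label{def:adm}
A closed, connected, embedded minimal hypersurface $M\subset\Sp^n$, $n\ge3$, with second fundamental form $\II$ is called admissible if the following hold.
\begin{enumerate}
\item The two components of $\Sp^n\setminus M$ are of the form $\Omega$ and $-\Omega$.
\item $\Omega$ is invariant under a subgroup of $O(n+1)$ which fixes no nonzero vector.
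\item The set $Z=\{\II=0\}$ is finite, and $\int_M|\II|^2<4(n-1)|M|$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:examples}
There are admissible hypersurfaces in $\Sp^3$ and in $\Sp^4$.
\end{lem}

\begin{proof}
In $\Sp^3\subset\mathbb C^2$ take Lawson's embedded minimal surface $M=\xi_{2,2}$ of genus $4$ \cite{Law}. We recall its construction. Let $\zeta=e^{\mathrm i\pi/3}$, $P_i=(\zeta^i,0)$ and $Q_j=(0,\zeta^j)$. The geodesic quadrilateral $P_0Q_0P_1Q_1$ bounds a minimal disc whose interior lies in the open tetrahedron with these vertices. The surface $M$ is the orbit of this disc under the group generated by the half-turns
\[
(z,w)\mapsto(\zeta^{2i}\bar z,\zeta^{2j}\bar w).
\]
The disc is unique and hence has all the symmetries of its boundary; see Kapouleas--Wiygul \cite{KW}. Therefore $M$ is also invariant under $(z,w)\mapsto(\zeta\bar z,\zeta\bar w)$. It follows that $M$ is invariant under $(z,w)\mapsto(\zeta z,\zeta w)$ and under the cube of this map, which is $-I$.

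The circle $\{w=0\}$ meets $M$ only at the six points $P_i$, and it does so transversally. So its six arcs lie alternately on the two sides of $M$. The map $-I$ shifts the arcs by three and thus exchanges the sides. The rotations $(z,w)\mapsto(\zeta^{2i}z,\zeta^{2j}w)$ shift the arcs by an even number and thus preserve the sides. They have no common nonzero fixed vector. This proves (1) and (2).

The set $Z$ is the zero set of the holomorphic Hopf differential, so it is finite. The Gauss equation and the Gauss--Bonnet formula give $\int_M|\II|^2=2|M|+24\pi$. A closed minimal surface in $\Sp^3$ other than an equator has area greater than $4\pi$. Hence $\int_M|\II|^2<8|M|$, which is (3).

For $n=4$, identify $\RR^5$ with the traceless symmetric $3\times3$ matrices, and take $M=\{\det=0\}\cap\Sp^4$. This is Cartan's minimal isoparametric hypersurface \cite{Car}, with principal curvatures $0$ and $\pm\sqrt3$. Thus $|\II|^2=6<12$. The determinant is odd and is invariant under the irreducible action of $SO(3)$ by conjugation. So $\Omega=\{\det>0\}$ has properties (1) and (2).
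\end{proof}

\begin{lem}\label{lem:eigen}
If $M$ is admissible, the first Dirichlet eigenvalue of $\Omega$ is at least $3(n+2)$.
\end{lem}

\begin{proof}
The first eigenfunction is invariant under the group in Definition \ref{def:adm}(2). Its odd extension lies in $H^1(\Sp^n)$, is again invariant, and has the same Rayleigh quotient. By oddness it is orthogonal to all spherical harmonics of even degree. By invariance it is orthogonal to the linear functions. Hence only degrees at least $3$ occur in its expansion.
\end{proof}

\section{Homogeneous solutions}\label{sec3}

Throughout this section $M\subset\Sp^n$ is admissible. We denote by $\rho$ the signed distance from $M$, positive in $\Omega$, and we put $\nu=\nabla\rho$. The parameter $\alpha$ ranges over $[1,5/2]$, and
\[
m_\alpha=\alpha(\alpha+n-2)-(n-1)=(\alpha-1)(\alpha+n-1)\ge0 .
\]

\begin{thm}\label{thm:hom}
There are odd functions $p_\alpha\in C^\infty(\Sp^n)$, depending smoothly on $\alpha\in[1,5/2]$, such that $P_\alpha=r^\alpha p_\alpha$ satisfies
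\[
\sigma_2(D^2P_\alpha)<0\qquad\text{on }\RR^{n+1}\setminus\{0\}.
\]
\end{thm}

The function $P_\alpha$ will interpolate between a harmonic function $a$ inside $\Omega$ and a function $b$ that vanishes on $M$. We prepare these two functions and the interpolating profile in turn.

\subsection{The inner function}
We have $\alpha(\alpha+n-1)<3(n+2)$. By Lemma \ref{lem:eigen}, for every $G\in C^\infty(M)$ the problem
\begin{equation}\label{eq:dir}
\Delta a+\alpha(\alpha+n-1)a=0\ \text{ in }\Omega,\qquad a=G\ \text{ on }M
\end{equation}
has a unique solution $a=a_\alpha[G]\in C^\infty(\overline\Omega)$. It depends smoothly on $\alpha$, and it is positive if $G$ is positive. We use the same letter for its homogeneous extension of degree $\alpha$, which is harmonic. Since $M$ is minimal, \eqref{eq:hess} gives
\begin{equation}\label{eq:Ta}
T(D^2a)(\nu,\nu)=\Delta_MG+(n-1+m_\alpha)G\qquad\text{on }M.
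\end{equation}

\begin{lem}\label{lem:inner}
There are a positive function $G\in C^\infty(M)$ and a number $\mu>0$ such that, for all $\alpha\in[1,5/2]$, the function $a=a_\alpha[G]$ satisfies $\sigma_2(D^2a)<0$ on $\overline\Omega$ and
\begin{equation}\label{eq:Theta}
\Theta:=\frac{T(D^2a)(\nu,\nu)}{a}\ge\frac14|\II|^2+m_\alpha+\mu\qquad\text{on }M.
\end{equation}
\end{lem}

\begin{proof}
Let $G_0>0$ be a first eigenfunction of $-\Delta_M+\frac14|\II|^2$. Testing with a constant and using Definition \ref{def:adm}(3), we see that its eigenvalue has the form $n-1-2\mu$ with $\mu>0$. By \eqref{eq:Ta}, inequality \eqref{eq:Theta} holds for every $G$ that is sufficiently close to $G_0$ in $C^2(M)$.

Since $a$ is harmonic, $\sigma_2(D^2a)=-\frac12|D^2a|^2$. It remains to arrange that $D^2a$ has no zeros. For $\alpha>1$ this is automatic, because $D^2a(\partial_r,\partial_r)=\alpha(\alpha-1)a>0$. So let $\alpha=1$. Then $D^2a$ is a section of the bundle $\mathcal S$ of traceless symmetric $2$-tensors on the sphere.

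We claim that for each $u_0\in\Omega$ the linear map $G\mapsto D^2a_1[G](u_0)$ is onto $\mathcal S_{u_0}$. This follows from the usual duality proof of the Runge property \cite{Lax}. Suppose that $0\ne S\in\mathcal S_{u_0}$ is orthogonal to the image. Let $\mathcal G$ be the Dirichlet Green function of $\Delta+n$ on $\Omega$, and put
\[
w(v)=\langle S,\nabla^2_u\mathcal G(u_0,v)\rangle .
\]
Then $(\Delta+n)w=0$ in $\Omega\setminus\{u_0\}$ and $w=0$ on $M$. By the Poisson formula, $\int_MG\,\partial_\nu w=0$ for all $G$, so $\partial_\nu w=0$ on $M$. Unique continuation gives $w=0$ on $\Omega\setminus\{u_0\}$. However, in normal coordinates $v$ at $u_0$, the leading term of $w$ is a nonzero multiple of $S(v,v)|v|^{-n-2}$. This contradiction proves the claim.

By \eqref{eq:Theta}, $D^2a_1[G_0]$ has no zeros on $M$. So its zeros lie in an open set $U$ with $\overline U\subset\Omega$. By the claim and compactness, there are $G_1,\dots,G_N$ such that the tensors $D^2a_1[G_i]$ span $\mathcal S$ at each point of $\overline U$. Put $G=G_0+\sum_ic_iG_i$. By Sard's theorem, for almost every $c\in\RR^N$ the section $D^2a_1[G]$ is transversal to the zero section over $U$. The rank of $\mathcal S$ is $\frac12n(n+1)-1$, which exceeds $n$ because $n\ge3$. Thus the section has no zeros in $U$. If $c$ is small, it has none in $\overline\Omega\setminus U$ either.
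\end{proof}

From now on $G$, $\mu$ and $a=a_\alpha[G]$ are as in Lemma \ref{lem:inner}.

\subsection{The outer function}
Let $E$ be a positive even function on $M$. We extend it to a collar of $M$ so that it is constant along normal geodesics. On the cone over this collar put
\[
b=r^\alpha E\rho .
\]
The function $b$ is odd. On the side $\rho\ge0$ we also define the vector field
\[
\omega=Db-\frac ba\,Da .
\]

\begin{lem}\label{lem:outer}
The function $E$ can be chosen independently of $\alpha$ so that, on $\Sp^n$ and as $\rho\to0^+$,
\begin{align}
\sigma_2(D^2b)&=-\tfrac12E^2\kappa+O(\rho),\label{eq:b1}\\
T(D^2b)(\omega,\omega)&=-E^2\beta\,b+O(\rho^2),\label{eq:b2}\\
a^{-1}T(D^2a)(\omega,\omega)&=E^2\Theta+O(\rho).\label{eq:b3}
\end{align}
The error terms are uniform in $\alpha$. The functions $\kappa,\beta,\Theta$ are continuous on $M\times[1,5/2]$, are evaluated at the nearest point of $M$, and satisfy
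\begin{equation}\label{eq:three}
\kappa>0,\qquad \beta\le\tfrac{11}{10}\kappa,\qquad \Theta\ge\tfrac14\kappa .
\end{equation}
\end{lem}

\begin{proof}
We take $E=e^{\delta\psi}$, with an even function $\psi$ on $M$ and a number $\delta>0$ to be chosen. On the sphere,
\[
\nabla^2(E\rho)=E\nabla^2\rho+\rho\nabla^2E+dE\otimes d\rho+d\rho\otimes dE .
\]
Along $M$ we have $\nabla^2\rho=\pm\II$. By \eqref{eq:hess}, $D^2b$ is traceless along $M$, and \eqref{eq:b1} holds with
\[
\kappa=|\II|^2+2\delta^2|\nabla\psi|^2+2(\alpha-1)^2 .
\]

The functions $a$ and $b$ have the same degree, so $\omega$ has no radial component. On the sphere,
\[
\omega=E(\nu+\rho X),\qquad X=\nabla\log E-\nabla\log a .
\]
This gives \eqref{eq:b3}.

Since $M$ is minimal, the Riccati equation gives $\Delta\rho=-(|\II|^2+n-1)\rho+O(\rho^2)$. Taking the trace of \eqref{eq:hess} on $\nu^\perp$, we obtain
\[
T(D^2b)(\nu,\nu)=\Big(m_\alpha-|\II|^2+\frac{\Delta_ME}{E}\Big)b+O(\rho^2).
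\]
Along $M$ we also have $T(D^2b)(\nu,X)=-\langle\nabla E,\nabla\log E-\nabla\log G\rangle$. Inserting both into
\[
T(D^2b)(\omega,\omega)=E^2\big(T(D^2b)(\nu,\nu)+2\rho\,T(D^2b)(\nu,X)\big)+O(\rho^2),
\]
we get \eqref{eq:b2} with
\[
\beta=|\II|^2-m_\alpha+\delta^2|\nabla\psi|^2-\delta\mathcal L\psi,\qquad
\mathcal L\psi:=\Delta_M\psi+2\langle\nabla\psi,\nabla\log G\rangle .
\]
In particular $\beta\le\kappa-\delta\mathcal L\psi$.

The set $Z$ is finite and antipodally symmetric. Choose an even function $\psi$ such that, at each point of $Z$, the gradient $\nabla\psi$ is nonzero and $\Delta_M\psi$ is so large that $\mathcal L\psi>0$. Then $\kappa>0$ everywhere, and $\beta\le\kappa$ on a neighborhood of $Z$ that does not depend on $\delta$ or $\alpha$. Outside this neighborhood $\kappa\ge|\II|^2\ge c>0$. Hence $\beta\le\frac{11}{10}\kappa$ on all of $M$ once $\delta$ is small.

Finally, $m_\alpha\ge\frac12(\alpha-1)^2$. So \eqref{eq:Theta} gives $\Theta\ge\frac14\kappa$ as soon as $\delta^2|\nabla\psi|^2\le2\mu$.
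\end{proof}

\subsection{The profile}

\begin{lem}\label{lem:profile}
There are constants $\tau_1>1$ and $c_0>0$ and a smooth, nondecreasing, concave function $\chi$ on $[0,\infty)$ with the following properties. We have $\chi(\tau)=\tau$ on $[0,1]$, and $\chi$ is constant on $[\tau_1,\infty)$. Moreover, $\phi:=\chi-\tau\chi'$ is nonnegative, and
\begin{equation}\label{eq:profile}
|\chi''|\Big(\frac{11}{10}\tau\chi'-\frac14\phi\Big)-\frac12\chi'^2\le-c_0\big(\chi'+|\chi''|\big).
\end{equation}
\end{lem}

\begin{proof}
Choose a smooth nonincreasing function $\gamma:\RR\to[0,1]$ with $\gamma(s)=1$ for $s\le0$, with $\gamma(s)=0$ for $s\ge s_1$, and with $|\gamma'|\le10^{-3}$. Put $\tau_1=e^{s_1}$ and
\[
\chi(\tau)=\exp\int_0^{\log\tau}\gamma(s)\,ds .
\]
With $\gamma$ evaluated at $\log\tau$, we have
\[
\tau\chi'=\gamma\chi,\qquad \phi=(1-\gamma)\chi,\qquad \tau^2\chi''=-\big(\gamma(1-\gamma)+|\gamma'|\big)\chi .
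\]
The left side of \eqref{eq:profile} therefore equals $\tau^{-2}\chi^2R$, where
\[
R=\gamma\,\frac{-27\gamma^2+22\gamma-5}{20}+|\gamma'|\,\frac{27\gamma-5}{20}.
\]
The first fraction is at most $-\frac7{270}<-\frac1{40}$. If $\gamma\le\frac16$, the second fraction is also at most $-\frac1{40}$. If $\gamma\ge\frac16$, the second fraction is at most $\frac{11}{10}$, and $|\gamma'|\le\frac6{1000}\gamma$. In both cases
\[
R\le-\tfrac1{100}(\gamma+|\gamma'|).
\]
On $(0,\tau_1]$ we have $\chi/\tau\ge1/\tau_1$ and $\chi'+|\chi''|\le2(\gamma+|\gamma'|)$. This proves \eqref{eq:profile} there. On $[\tau_1,\infty)$ both sides vanish.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hom}}]
Let $\eps>0$ be small. On the cone over the part of the collar where $\rho\ge0$, define
\[
P_\alpha=\eps a\,\chi(\tau),\qquad \tau=\frac b{\eps a}.
\]
The layer $\{0\le\tau\le\tau_1\}$ is contained in $\{\rho\le C\eps\}$. Outside the layer we have $P_\alpha=\eps\chi(\tau_1)a$, and we use this formula on the rest of the cone over $\Omega$. We then extend $P_\alpha$ to the cone over $-\Omega$ as an odd function. Near $M$ the result coincides with the odd function $b$. So $P_\alpha$ is smooth away from the origin, is homogeneous of degree $\alpha$, and depends smoothly on $\alpha$.

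By homogeneity and oddness, it suffices to check the inequality on $\overline\Omega$. Outside the layer it follows from Lemma \ref{lem:inner}. In the layer we have $D\tau=\omega/(\eps a)$ and $DP_\alpha=\eps\phi\,Da+\chi'Db$. Hence
\[
D^2P_\alpha=\eps\phi\,D^2a+\chi'D^2b+\frac{\chi''}{\eps a}\,\omega\otimes\omega .
\]
By \eqref{eq:sum} and \eqref{eq:rankone},
\begin{align*}
\sigma_2(D^2P_\alpha)={}&\eps^2\phi^2\sigma_2(D^2a)+\eps\phi\chi'\langle T(D^2a),D^2b\rangle+\chi'^2\sigma_2(D^2b)\\
&+\chi''\phi\,\frac{T(D^2a)(\omega,\omega)}a+\chi''\chi'\,\frac{T(D^2b)(\omega,\omega)}{\eps a}.
\end{align*}
We insert \eqref{eq:b1}--\eqref{eq:b3} and use $\rho=O(\eps)$, $b=\eps a\tau$ and $\chi''\le0$. This yields
\begin{align*}
\sigma_2(D^2P_\alpha)\le{}&\eps^2\phi^2\sigma_2(D^2a)+E^2\Big(|\chi''|\big(\beta\tau\chi'-\Theta\phi\big)-\frac12\kappa\chi'^2\Big)\\
&+C\eps\big(\chi'+|\chi''|\big),
\end{align*}
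where $C$ is independent of $\eps$ and $\alpha$. By \eqref{eq:three} and \eqref{eq:profile},
\[
\sigma_2(D^2P_\alpha)\le\eps^2\phi^2\sigma_2(D^2a)-\big(c_0E^2\kappa-C\eps\big)\big(\chi'+|\chi''|\big).
\]
Fix $\eps$ so small that $c_0E^2\kappa>C\eps$ on $M\times[1,5/2]$. Then both terms on the right are nonpositive. The second is negative where $\chi'>0$. Where $\chi'=0$ we have $\phi=\chi>0$, so the first is negative. This proves the theorem.
\end{proof}

\section{Higher dimensions}\label{sec4}

In this section $P_\alpha=r^\alpha p_\alpha$ is the family on $\RR^4$ given by Lemma \ref{lem:examples} and Theorem \ref{thm:hom}. We first remove the singularity of $P_1$ at the origin.

\begin{lem}\label{lem:slow}
There is an odd function $P\in C^2(\RR^4)$ that equals $P_1$ on $\{|z|\ge1\}$ and is homogeneous of degree $5/2$ near the origin. For some $c,C>0$ and all $z\ne0$, it satisfies $D^2P(z)\ne0$ and
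\begin{equation}\label{eq:slow}
\sigma_2(D^2P)\le-c|D^2P|^2,\qquad |P-z\cdot DP|\le C|z|^2|D^2P| .
\end{equation}
\end{lem}

\begin{proof}
Take a smooth function $\alpha:\RR\to[1,5/2]$ with $\alpha(s)=1$ for $s\ge0$ and $\alpha(s)=5/2$ for $s\le-1$. For small $\eta>0$ put
\[
P(z)=\exp\Big(\int_0^{\log|z|}\alpha(\eta s)\,ds\Big)\,p_{\alpha(\eta\log|z|)}\big(z/|z|\big),\qquad P(0)=0 .
\]
This function is odd. It equals $P_1$ for $|z|\ge1$ and is a positive multiple of $P_{5/2}$ near the origin. In particular it is of class $C^2$.

Fix $r_0>0$. A positive multiple of $z\mapsto P(r_0z)$ differs from $P_{\alpha(\eta\log r_0)}$ by $O(\eta)$ in $C^2(\{\frac12\le|z|\le2\})$, uniformly in $r_0$. The family $P_\alpha$ is compact and satisfies $\sigma_2(D^2P_\alpha)<0$ on this annulus. For small $\eta$ we therefore have $D^2P\ne0$ away from the origin, and both inequalities in \eqref{eq:slow} follow by scaling.
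\end{proof}

\begin{prop}\label{prop:high}
For every $n\ge5$, inequality \eqref{eq:main} has a solution of class $C^2$.
\end{prop}

\begin{proof}
Write points of $\RR^{n+1}$ as $(x,y)\in\RR^4\times\RR^l$, where $l=n-3\ge2$.

\smallskip
\noindent{\bf Step 1.} For small $\delta>0$ define
\[
Q(x,y)=\delta|y|\,P(z),\qquad z=\frac x{\delta|y|}.
\]
Where $|x|\ge\delta|y|$ this equals $P_1(x)$, and we use this formula also for $y=0$. Thus $Q$ is odd, homogeneous of degree one, and of class $C^2$ away from the origin. Where $|x|\ge\delta|y|$ we have $\sigma_2(D^2Q)=\sigma_2(D^2P_1)<0$.

Now let $|x|\le\delta|y|$ and put $e=y/|y|$. Define $J:\RR^4\times\RR^l\to\RR^4$ by $J(\xi,\upsilon)=\xi-\langle e,\upsilon\rangle x/|y|$. Differentiation gives
\[
D^2Q=\frac1{\delta|y|}\Big(J^{T}D^2P(z)J+\delta^2(P-z\cdot DP)\big(0\oplus(I_l-e\otimes e)\big)\Big).
\]
By the second inequality in \eqref{eq:slow},
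\begin{equation}\label{eq:Q}
D^2Q=\frac1{\delta|y|}\Big(\big(D^2P(z)\oplus0\big)+\mathcal E\Big),\qquad|\mathcal E|\le C\frac{|x|}{|y|}\,|D^2P(z)|,
\end{equation}
with $C$ independent of $\delta$. Since $|x|/|y|\le\delta$, the first inequality in \eqref{eq:slow} allows us to fix $\delta$ and $c_1>0$ such that, on $\Sp^n$,
\begin{equation}\label{eq:Q2}
\sigma_2(D^2Q)\le-c_1|D^2Q|^2,\qquad D^2Q\ne0\ \text{ where }x\ne0 .
\end{equation}

\smallskip
\noindent{\bf Step 2.} It remains to make the inequality strict on $\{x=0\}$, where $D^2Q$ vanishes. Put
\[
Y_1(y)=\sum_{j=1}^l j\,y_j^2,\qquad Y_2(y)=\Big(\sum_{j=1}^ly_j\Big)^2,\qquad
q=\frac{x_1Y_1(y)+x_2Y_2(y)}{|x|^2+|y|^2}.
\]
The function $q$ is odd and homogeneous of degree one. It is also odd in $x$, so on $\{x=0\}$ the $xx$ and $yy$ blocks of $D^2q$ vanish. The mixed block there consists of the gradients of $Y_1/|y|^2$ and $Y_2/|y|^2$. These gradients never vanish simultaneously, because for $l\ge2$ the two quadratic forms have no common eigenvector. Consequently $\sigma_2(D^2q)\le-c_2<0$ on $\Sp^n$ near $\{x=0\}$.

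A block diagonal matrix is orthogonal to a matrix that has only mixed blocks. Together with \eqref{eq:Q}, this gives
\[
|\langle T(D^2Q),D^2q\rangle|\le C|x|\,|D^2Q|
\]
on $\Sp^n$ near $\{x=0\}$. By \eqref{eq:sum} and \eqref{eq:Q2},
\[
\sigma_2\big(D^2(Q+\eps q)\big)\le-c_1|D^2Q|^2+C\eps|x|\,|D^2Q|-c_2\eps^2 .
\]
Choose $r_1>0$ so small that these estimates hold for $|x|\le r_1$ and that $C^2r_1^2<4c_1c_2$. Then the right side is negative on $\Sp^n\cap\{|x|\le r_1\}$ for every $\eps>0$. On the compact set $\Sp^n\cap\{|x|\ge r_1\}$ we have $\sigma_2(D^2Q)<0$, and this persists for $Q+\eps q$ when $\eps$ is small. Hence the restriction of $Q+\eps q$ to $\Sp^n$ solves \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
For $n=3$ and $n=4$, Lemma \ref{lem:examples} and Theorem \ref{thm:hom} with $\alpha=1$ give a solution of \eqref{eq:main}. For $n\ge5$, Proposition \ref{prop:high} gives one. The strict inequality is an open condition in $C^2(\Sp^n)$. Approximating the solution by a polynomial and taking the odd part, we obtain an odd polynomial solution $p$.

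Put $A=\nabla^2p+pg$. For small $t$ the tensor $g+tA$ is positive definite. Therefore $1+tp$ is the support function of a real analytic body $K$ of positive curvature. It has constant width $2$ because $p$ is odd. By \eqref{eq:even}, for $2\le k\le n$,
\[
\bar s_k(K,\cdot)=1+\frac{k(k-1)}{n(n-1)}\,t^2\sigma_2(A)+O(t^4)
\]
uniformly on $\Sp^n$. Since $\max_{\Sp^n}\sigma_2(A)<0$, we obtain \eqref{eq:strict} for all small $t\ne0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:bright}}]
Let $n\ge3$ and let $K$ be given by Theorem \ref{thm:main}. The function $1-\bar s_n(K,\cdot)$ is smooth, positive and even. By the solution of the Minkowski problem \cite{CY}, it equals $s_n(L,\cdot)$ for a smooth body $L$ of positive curvature. Then $\bar s_n(K,\cdot)+\bar s_n(L,\cdot)=1$, and \eqref{eq:cauchy} gives \eqref{eq:bright}.

Conversely, suppose that \eqref{eq:bright} holds with $n=2$, and let $1+p$ be the support function of $K$. The injectivity of \eqref{eq:cauchy} and identity \eqref{eq:even} give
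\[
\det(\nabla^2p+pg)=\bar s_2(K,\cdot)-1=-\bar s_2(L,\cdot)<0 .
\]
The positive eigenspaces of $\nabla^2p+pg$ would then form a continuous line field on $\Sp^2$, which is impossible.
\end{proof}

\end{document}
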